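\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Calibration problems with an endogenous number of machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the scheduling of unit jobs, with release dates and deadlines, on machines that remain usable for $T$ periods after a costly calibration. Bender, Bunde, Leung, McCauley and Phillips (2013) minimized the number of calibrations on one machine and left open the complexity of the problem on several machines. We prove that it is strongly NP-hard. To do so, we let agents choose how many machines to use, and characterize the schedules that waste none of the capacity they pay for. Polynomial algorithms are known for a constant number of machines and for constant $T$, and so is a polynomial-time approximation scheme. We show that, under standard assumptions, none of the three can be made fixed-parameter tractable. The problem remains NP-hard when deadlines are replaced by linear waiting costs. Finally, we show that it is NP-hard to decide whether the associated cost game has a non-empty core.
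\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that agents arrive over time, each with one job, and that a machine can process jobs only during the $T$ periods that follow a costly calibration. Precision instruments in laboratories and factories work in this way, and so does any equipment that is leased for a fixed term. We look at two objectives: (i) meeting given deadlines with as few calibrations as possible, and (ii) minimizing the sum of calibration costs and waiting costs. Throughout, every job takes one period and all machines are identical.

The first objective was introduced by \citet{b13}, who were motivated by the periodic testing of a weapons stockpile. They gave an optimal greedy algorithm for one machine and a $2$-approximation for several machines, and left open whether the problem on several machines is NP-hard. To the best of our knowledge, the question has remained open since. This paper answers it.

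The strongest earlier results are due to \citet{c19} and \citet{c24}. They solve the problem in polynomial time when the number $m$ of machines is constant and when $T$ is constant, and they give a polynomial-time approximation scheme for the general case. \citet{fs15} and \citet{a17} allow jobs of different lengths, and the latter also allow several kinds of calibrations. \citet{cz22} study an online version with an unlimited supply of machines. The second objective is due to \citet{c17}, who give online algorithms and an offline algorithm for one machine. \citet{bi26} recently proved NP-completeness for a related problem, in which machines have a wake-up cost and may then stay on for any length of time.

A related model is that of \citet{at22}, where all agents are present at time $0$ and each coalition buys as many permanent machines as it likes. Their idea is to make the number of machines the unknown: once it is chosen, the optimal queue follows. Similarly, we drop the bound $m$ and take as the unknown the number of calibrations bought up to each date. With expiring machines the dependence can be reversed: if no capacity is wasted, the schedule determines the purchases (Lemma \ref{lem:tight}). Because machines are in unlimited supply, we can then add jobs that force purchases at chosen dates, and in this way impose the constraints we need. In Section \ref{sec:games} we use the cost-sharing viewpoint of \citet{at22} and their way of showing that a core is empty, but none of their theorems. Our first reduction stores a hitting set in the offsets of intervals of equal length, an idea that \citet{hm25} used for minimizing the number of tardy jobs.

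First, we consider deadlines. We show that the problem is strongly NP-hard, whether the number of machines is given or endogenous, and that under the Exponential Time Hypothesis the exponent of the running time must grow linearly with $m$ (Theorem \ref{thm:main}). We then rule out an efficient approximation scheme (Theorem \ref{thm:K}) and an algorithm that is fixed-parameter tractable in $T$ (Theorem \ref{thm:T}). Thus, in each of the three algorithms of \citet{c24}, the exponent has to depend on the parameter.

Next, we return to the setting of \citet{at22}. Their problem becomes strongly NP-hard once agents arrive over time and machines expire, even with only two different waiting costs (Theorem \ref{thm:wait}). We also show that it is NP-hard to decide whether the cost of the calibrations can be shared in a stable way (Theorem \ref{thm:core}).

Section \ref{sec:model} describes calibration problems and the schedules that waste no capacity. Section \ref{sec:hard} contains the hardness results for both objectives. Section \ref{sec:games} turns to the cooperative game, and Section \ref{sec:conc} concludes. The two lemmas are proved in Appendix \ref{sec:app}.

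\section{Calibration problems with an endogenous number of machines}\label{sec:model}

Periods are indexed by the integers. There is a finite set $N$ of agents, whom we identify with their jobs. Job $j$ must be processed in one period of its \emph{window} $W_j$, a finite set of consecutive periods. A calibration bought in period $t$ provides one machine during periods $t,\dots,t+T-1$.

A \emph{plan} $x=(x_t)$ specifies the number of calibrations bought in each period. Its \emph{cost} is $\sum_t x_t$, and its \emph{capacity} in period $t$ is
\[
c_t=x_{t-T+1}+\dots+x_t .
\]
A \emph{schedule} $\sigma$ assigns a period $\sigma(j)\in W_j$ to each job. Its \emph{load} $\ell_t$ is the number of jobs assigned to period $t$. The plan \emph{supports} $\sigma$ if $\ell_t\le c_t$ for all $t$.

A \emph{calibration problem with an endogenous number of machines} asks for the least cost $C(N)$ of a plan that supports some schedule. In the problem with $m$ machines we also require $c_t\le m$ for all $t$, and we denote the least cost by $C_m(N)$. Since calibrations are intervals, this requirement holds exactly when they can be distributed over $m$ machines without overlap.\footnote{One may also allow a machine to be recalibrated early. The optimal cost then lies between $C(N)$ and $C_m(N)$, so our reductions apply to that convention as well.}

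We arrange periods in a grid: period $rT+i$, with $0\le i<T$, lies in \emph{row} $r$ and \emph{column} $i$. Every calibration covers each column exactly once. A job is \emph{rigid} if its window is a single period, and \emph{flexible} if its window is a whole row. For a given load, let
\[
X_t=\ell_t+\ell_{t-T}+\ell_{t-2T}+\cdots ,
\]
and write $X_r(i)$ for $X_{rT+i}$. This is the number of jobs placed in column $i$ up to and including row $r$.

\begin{lemma}\label{lem:tight}
Let $\sigma$ be any assignment of $KT$ jobs to periods.
\begin{enumerate}[(i)]
\item Every plan that supports $\sigma$ costs at least $K$. If it costs $K$, then $c_t=\ell_t$ for all $t$.
\item Some plan of cost $K$ supports $\sigma$ if and only if $X_t$ is non-decreasing in $t$.
\end{enumerate}
\end{lemma}

Put simply, if nothing is wasted, then $X_t$ is the number of calibrations bought up to period $t$. The only constraint is that this number cannot fall.

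\begin{example}
Let $T=3$. There is one rigid job in each of the periods $0,1,2,3$, and there are two jobs with window $\{0,1,2,3\}$. Placing these two in periods $1$ and $2$ gives loads $(1,2,2,1)$ and $(X_0,X_1,\dots)=(1,2,2,2,\dots)$. Two calibrations suffice, bought in periods $0$ and $1$. Placing them in periods $0$ and $3$ gives $X_0=2>1=X_1$, and more calibrations are needed.
\end{example}

\section{The complexity of calibration problems}\label{sec:hard}

A problem is fixed-parameter tractable (FPT) in a parameter $k$ if inputs of size $s$ can be solved in time $f(k)s^{O(1)}$ for some computable function $f$. A W[1]-hard or W[2]-hard problem is not FPT unless $\mathrm{FPT}=\mathrm{W}[1]$. We abbreviate the Exponential Time Hypothesis to ETH. We use the following known results.

\begin{enumerate}[(H1)]
\item \emph{Hitting Set} asks whether at most $k$ elements suffice to meet every set in a given family. It is NP-hard, even when all sets have two elements, in which case it is \emph{Vertex Cover} \citep{k72}. It is W[2]-hard in $k$, and under ETH it has no $f(k)s^{o(k)}$ algorithm \citep[Chapters 13 and 14]{cy15}.
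\item \emph{Multicolored Clique} asks whether a graph whose vertices are partitioned into $h$ classes has a clique with one vertex in each class. It is W[1]-hard in $h$ \citep[Chapter 13]{cy15}.
\item \emph{Unary Bin Packing} asks whether items with integer sizes, written in unary, fit into $h$ bins of capacity $B$. It is W[1]-hard in $h$, and under ETH it has no $f(h)s^{o(h/\log h)}$ algorithm \citep{j13}.
\end{enumerate}

\subsection{On the number of machines and the number of calibrations}

We reduce from a problem that generalizes Hitting Set. A \emph{covering problem} has items $u=1,\dots,\nu$, requirements $e=1,\dots,R$, integers $a_{eu}\ge0$ and $d_e\ge1$ written in unary, and a bound $k\in\{1,\dots,\nu\}$. A \emph{cover} is a set $U$ of at most $k$ items such that $\sum_{u\in U}a_{eu}\ge d_e$ for all $e$. Let $A_e=\sum_u a_{eu}$ and $A=\sum_e A_e$. We assume that $d_e\le A_e$ for all $e$, as otherwise there is clearly no cover.

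\begin{proposition}\label{prop:cover}
Given a covering problem, let $K=(2R+1)(k+1)$. We can construct in polynomial time a length $T$ and a set $N$ of $KT$ jobs, each rigid or flexible, that can be scheduled on $k+2$ machines and for which the following are equivalent:
\begin{enumerate}[(i)]
\item there is a cover;
\item $C_{k+2}(N)=K$;
\item $C(N)=K$.
\end{enumerate}
\end{proposition}

The idea is that $k+1$ machines are kept running back to back, each recalibrated at about the same column in every row. This column encodes an item. A machine can pause without waste only when its calibration expires, and each requirement forces some machines to pause.

\begin{proof}
Let $D=2A+1$, $L=(\nu+1)D$ and $T=(k+2)L$. For $u=0,\dots,\nu$, \emph{gap} $u$ consists of the $A+1$ columns $uD,\dots,uD+A$. For $u=1,\dots,\nu$, \emph{zone} $u$ consists of the $A$ columns between gaps $u-1$ and $u$. Its first column is $p_u=uD-A$. All these columns are smaller than $L$. The jobs are as follows.
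\begin{itemize}
\item Row $0$ has $kT$ flexible jobs.
\item In row $2e-1$, for $e=1,\dots,R$, we call \emph{dips} the periods in the first $a_{eu}$ columns of each zone $u$. There are $A_e$ dips. Each dip has $k$ rigid jobs, and every other period of the row has $k+1$. The row also has $A_e-d_e$ flexible jobs.
\item Row $2e$, for $e=1,\dots,R$, has $k+1$ rigid jobs in every period, and $d_e$ flexible jobs.
\item Row $2R+1$ has $T$ flexible jobs.
\end{itemize}
Rows $2e-1$ and $2e$ together have $2(k+1)T$ jobs. Hence $|N|=kT+2R(k+1)T+T=KT$, which is polynomial in the size of the covering problem. No row has more than $(k+2)T$ jobs and no period has more than $k+1$ rigid jobs. Calibrating $k+2$ machines at the start of every row therefore supports a schedule.

\medskip
\noindent\emph{(i) implies (ii).} Take any set $U$ of exactly $k$ items and any integers $\delta_{eu}\in[0,a_{eu}]$ for $u\in U$. We define a plan $x(U,\delta)$ made of $k+1$ sequences, each with one calibration in each of the rows $0,\dots,2R$. Its cost is $K$. The sequence of $u\in U$ buys at column $p_u$ in even rows, and at column $p_u+\delta_{eu}$ in row $2e-1$. The last sequence always buys at column $p^*=T-\sum_{u\in U}p_u$. This is a valid column, since $0<\sum_{u\in U}p_u<kL$.

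A calibration bought at column $p$ covers the columns $i\ge p$ of its own row and the columns $i<p$ of the next row. The capacities are therefore the following.
\begin{enumerate}[(a)]
\item They sum to $\sum_{u\in U}(T-p_u)+T-p^*=kT$ over row $0$, and to $\sum_{u\in U}p_u+p^*=T$ over row $2R+1$. In these two rows they are at most $k+1$.
\item In row $2e-1$ they equal $k$ in the first $\delta_{eu}$ columns of each zone $u\in U$, and $k+1$ elsewhere.
\item In row $2e$ they equal $k+2$ in those same columns, and $k+1$ elsewhere.
\end{enumerate}
Now let $U$ be a cover, enlarged if necessary to $k$ items, and choose $\delta$ such that $\sum_{u\in U}\delta_{eu}=d_e$ for all $e$. The periods of capacity $k$ in (b) are dips, so all rigid jobs fit. The capacity that remains is $A_e-d_e$ in row $2e-1$ and $d_e$ in row $2e$. Together with (a), this shows that all flexible jobs fit. No capacity exceeds $k+2$, and by Lemma \ref{lem:tight} no plan is cheaper.

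\medskip
\noindent\emph{(ii) implies (iii).} This follows from $K\le C(N)\le C_{k+2}(N)$.

\medskip
\noindent\emph{(iii) implies (i).} Take a schedule supported by a plan of cost $K$. By Lemma \ref{lem:tight}, $X_r(i)$ is non-decreasing in $i$ for every row $r$. Rows $1,\dots,2R$ have $A$ flexible jobs in total, and each gap has $A+1$ columns. Thus each gap $u$ contains a column $q_u$ that receives none of these jobs. The load in that column is $k+1$ in each of the rows $1,\dots,2R$, so
\begin{equation}\label{eq:quiet}
X_r(q_u)=X_0(q_u)+r(k+1)\qquad\text{for } r=0,\dots,2R.
\end{equation}
We claim that $U=\{u\in\{1,\dots,\nu\}: X_0(q_u)>X_0(q_{u-1})\}$ is a cover.

First, $|U|\le X_0(q_\nu)$. Moreover, $X_0(i)$ is the load in column $i$ of row $0$, and it is at least $X_0(q_\nu)$ in each of the $(k+1)L$ columns $i\ge L$. Hence
\[
X_0(q_\nu)\,(k+1)L\le kT=k(k+2)L<(k+1)^2L,
\]
and $|U|\le k$.

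Next, let $u\notin U$. By \eqref{eq:quiet}, $X_r(q_{u-1})=X_r(q_u)$ for $r=0,\dots,2R$. By monotonicity, $X_r(i)=X_0(q_u)+r(k+1)$ for these $r$ and every column $i$ of zone $u$. The load in zone $u$ is therefore exactly $k+1$ in each of the rows $1,\dots,2R$, so every dip of zone $u$ receives a flexible job. Counting the flexible jobs of row $2e-1$ gives $\sum_{u\notin U}a_{eu}\le A_e-d_e$. Equivalently, $\sum_{u\in U}a_{eu}\ge d_e$.
\end{proof}

We can now answer the question of \citet{b13}.

\begin{theorem}\label{thm:main}
Consider calibration problems with unit jobs.
\begin{enumerate}[(i)]
\item Deciding whether $C_m(N)\le K$, with $m$ part of the input, is strongly NP-complete. So is deciding whether $C(N)\le K$.
\item The problem with $m$ machines is W[2]-hard in $m$. Under ETH it cannot be solved in time $f(m)|N|^{o(m)}$.
\end{enumerate}
Both statements hold even if every job is rigid or flexible.
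\end{theorem}

\begin{proof}
A schedule together with a list of at most $|N|$ calibrations is a certificate, so both problems are in NP. Hitting Set, with sets $S_1,\dots,S_R$, is the covering problem in which $d_e=1$, and $a_{eu}$ is $1$ if $u\in S_e$ and $0$ otherwise. Apply Proposition \ref{prop:cover} with $m=k+2$. All numbers in the resulting problem are at most $|N|$, which is polynomial in the size of the Hitting Set instance. Both parts now follow from (H1).
\end{proof}

The same construction limits approximation. An approximation scheme is \emph{efficient} if it achieves ratio $1+\varepsilon$ in time $f(1/\varepsilon)s^{O(1)}$.

\begin{theorem}\label{thm:K}
Deciding whether $C_m(N)\le K$ is W[1]-hard in $m+K$, and deciding whether $C(N)\le K$ is W[1]-hard in $K$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither problem has an efficient approximation scheme.
\end{theorem}

\begin{proof}
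Take an instance of Multicolored Clique with classes $V_1,\dots,V_h$ and vertices numbered $1,\dots,g$. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We may assume that all the sets $V_i$ and $E_{ij}$, $i\ne j$, are non-empty. We use a standard encoding. The items are the vertices and the edges between different classes, and $k=h+\binom h2$. Coefficients not mentioned below are $0$.

For each of the $k$ sets $V_i$ and $E_{ij}$, one requirement gives coefficient $1$ to the members of the set and has $d_e=1$. Hence a cover contains exactly one member of each of these sets.

For each ordered pair $(i,j)$ with $i\neq j$, there are two more requirements, both with $d_e=g$. Write $\eta_i$ for the endpoint in $V_i$ of an edge $\eta\in E_{ij}$. The first requirement gives coefficient $v$ to each $v\in V_i$, and $g-\eta_i$ to each $\eta\in E_{ij}$. The second gives $g-v$ and $\eta_i$, respectively. The chosen vertex $v$ and the chosen edge $\eta$ satisfy both if and only if $v=\eta_i$.

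Thus covers correspond to multicolored cliques. Since $R=O(h^2)$, Proposition \ref{prop:cover} yields $m=O(h^2)$ and $K=O(h^4)$, and hardness follows from (H2). An efficient approximation scheme, run with $\varepsilon=1/(2K)$, would return a plan of cost $K$ whenever one exists, and would do so in FPT time.
\end{proof}

\subsection{On the length of a calibration}

The length $T$ is large in the construction above. We now keep it small and use many machines instead. The next lemma expresses the freedom that an endogenous number of machines gives us.

A \emph{placement problem} has $T$ columns, rows $0,\dots,R-1$, and a non-empty set $J$ of jobs, each with a window contained in one row. Given a schedule of $J$, let $F_r(i)$ be the number of jobs placed in column $i$ up to and including row $r$. The problem specifies \emph{tests} of the form
\[
F_r(i+1)-F_r(i)\ge\beta_{r,i},
\]
where $0\le i\le T-2$ and $\beta_{r,i}$ is an integer with $|\beta_{r,i}|\le|J|$. There is at most one test for each pair $(r,i)$. The problem also specifies integer \emph{totals} $f_i\ge0$ with $\sum_i f_i=|J|$. A \emph{solution} is a schedule that passes all tests and has $F_{R-1}(i)=f_i$ for every column $i$.

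\begin{lemma}\label{lem:tests}
Given a placement problem, we can add rigid jobs to $J$, in time polynomial in $R$, $T$ and $|J|$, so that the resulting set $N$ satisfies $C(N)=|N|/T$ if and only if the placement problem has a solution.
\end{lemma}

\begin{theorem}\label{thm:T}
Deciding whether $C(N)\le K$ is W[1]-hard in $T$, and under ETH it cannot be done in time $f(T)|N|^{o(T/\log T)}$. The same holds for $C_m(N)$ when $m$ is part of the input.
\end{theorem}

\begin{proof}
Take an instance of Unary Bin Packing with sizes $s_1,\dots,s_n\ge1$ and $h$ bins of capacity $B$. If the sizes sum to more than $hB$, there is no packing. Otherwise we add items of size $1$ until they sum to exactly $hB$.

We build a placement problem with $T=5h$. Each bin has five consecutive columns, with the following names and totals:
\begin{center}
\begin{tabular}{c|ccccc}
column & $\mathsf{in}$ & $\mathsf{out}$ & $\mathsf{nil}$ & $\mathsf{clock}$ & $\mathsf{pick}$\\ \hline
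total & $B$ & $(h-1)B$ & $0$ & $hB$ & $n$
\end{tabular}
\end{center}
The rows are created item by item. Item $j$ has an opening row, then $s_j$ rounds of two rows each, and then a closing row. Rounds are numbered $\rho=1,\dots,hB$ consecutively across items. Each test is imposed for every bin, and refers to the values of $F$ in the row concerned.
\begin{itemize}
\item The opening row has one flexible job.
\item The first row of round $\rho$ has one job for each bin, whose window runs from $\mathsf{out}$ to $\mathsf{clock}$. The test is $F(\mathsf{pick})-F(\mathsf{clock})\ge j-\rho$.
\item The second row of round $\rho$ has one job for each bin, whose window runs from $\mathsf{in}$ to $\mathsf{clock}$. The test is $F(\mathsf{clock})-F(\mathsf{nil})\ge\rho$.
\item The closing row has $h-1$ flexible jobs. The test is $F(\mathsf{pick})-F(\mathsf{clock})\ge j-\rho$, where $\rho$ is the last round of item $j$.
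\end{itemize}
There are $h(2hB+n)$ jobs, which is the sum of the totals.

Suppose first that there is a packing, so that every bin is exactly full. Send the opening job of item $j$ to the $\mathsf{pick}$ column of its bin, and the closing jobs to the other $\mathsf{pick}$ columns. In each round of item $j$, its bin sends the first job to $\mathsf{clock}$ and the second to $\mathsf{in}$. Every other bin sends the first job to $\mathsf{out}$ and the second to $\mathsf{clock}$. All tests hold with equality, and the totals are met.

Conversely, take a solution. The $2hB$ jobs that a bin has in the rounds are confined to its first four columns, whose totals sum to $2hB$. Hence all flexible jobs go to $\mathsf{pick}$ columns. No job goes to a $\mathsf{nil}$ column, so $F(\mathsf{clock})\ge\rho$ after round $\rho$. The test in the closing row of item $j$ then gives $F(\mathsf{pick})\ge j$ for every bin. Only $jh$ flexible jobs have appeared by then, so equality holds for every bin. It follows that, during the rounds of item $j$, one bin has $F(\mathsf{pick})=j$ and all others have $F(\mathsf{pick})=j-1$. Assign item $j$ to that one bin.

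Consider a round $\rho$ of item $j$ and any other bin. The two tests give $F(\mathsf{clock})\le\rho-1$ after the first row and $F(\mathsf{clock})\ge\rho$ after the second. So the second job goes to $\mathsf{clock}$, and the first job cannot go to $\mathsf{in}$. Thus the $\mathsf{in}$ column of a bin receives jobs only in the rounds of items assigned to that bin, and at most one per round. Its total is $B$, so every bin is assigned items of total size at least $B$. The sizes sum to $hB$, so every bin is assigned exactly $B$, and we have a packing.

The result for $C(N)$ follows from Lemma \ref{lem:tests} and (H3). For $C_m(N)$, take $m=|N|$, which does not restrict an optimal plan.
\end{proof}

\subsection{Calibration problems with waiting costs}

We now drop deadlines. Agent $j$ arrives in period $r_j$, can be served in any period $\sigma(j)\ge r_j$, and has a waiting cost $w_j$ per period. A calibration costs $b$. We look for a schedule and a supporting plan that minimize
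\begin{equation}\label{eq:wait}
b\sum_t x_t+\sum_{j\in N}w_j\bigl(\sigma(j)-r_j+1\bigr).
\end{equation}
If all agents arrive in period $0$ and $T\ge|N|$, this is the queueing problem of \citet{at22}, which is solved by sorting the agents and trying each number of machines.

\begin{theorem}\label{thm:wait}
Minimizing \eqref{eq:wait} is strongly NP-hard even if $w_j\in\{1,2\}$ for all $j$, whether the number of machines is endogenous or part of the input. In the second case it is W[2]-hard in $m$.
\end{theorem}

\begin{proof}
Take the problem given by Proposition \ref{prop:cover}, and let $N_0$ be its set of rigid jobs. Let $r_j$ be the first period of $W_j$ and $\tau_j$ the row that contains $W_j$. Set $w_j=2$ for $j\in N_0$ and $w_j=1$ otherwise. Define
\[
\Gamma=\frac{KT(T-1)}{2}+\sum_{j\in N}(T\tau_j-r_j+1)+|N_0|,
\]
and let $b=|\Gamma|+1$. All these numbers are polynomially bounded.

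By Lemma \ref{lem:tight}, at least $K$ calibrations are needed. With more than $K$, the value of \eqref{eq:wait} exceeds $bK+\Gamma$. With exactly $K$, loads equal capacities, so each column holds exactly $K$ jobs. Writing $\tau'_j$ for the row of $\sigma(j)$, we then have $\sum_j\sigma(j)=T\sum_j\tau'_j+KT(T-1)/2$. Hence \eqref{eq:wait} equals
\[
bK+\Gamma+T\sum_{j\in N}(\tau'_j-\tau_j)+\sum_{j\in N_0}\bigl(\sigma(j)-r_j\bigr).
\]
Every term in the two sums is non-negative, and they all vanish if and only if $\sigma(j)\in W_j$ for every $j$. The minimum is therefore at most $bK+\Gamma$ if and only if there is a cover. This holds both with $k+2$ machines and with no bound, and the result follows from (H1).
\end{proof}

\section{Calibration games with an endogenous number of machines}\label{sec:games}

We return to deadlines and ask how the agents can share the cost. Following \citet{at22}, we let any coalition $S\subseteq N$ leave and use as many machines as it wishes. It then pays $C(S)$, the least cost of a plan that supports a schedule of its own jobs. We call $(N,C)$ a \emph{calibration game}. Writing $y(S)=\sum_{j\in S}y_j$, its core is
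\[
Core(C)=\{y\in\mathbb R^N: y(N)=C(N)\text{ and } y(S)\le C(S)\text{ for all }S\subseteq N\}.
\]

\begin{example}\label{ex:empty}
Let $T=2$, and let three agents have window $\{0,1\}$. Each pair needs one calibration, while $C(N)=2$. Adding the constraints of the three pairs gives $2y(N)\le3$, so the core is empty.
\end{example}

The example adds core constraints over a family of coalitions that contains every agent equally often, as \citet{at22} do for the coalitions $N\setminus\{i\}$. We use the same argument with a family in which every agent appears twice.

\begin{theorem}\label{thm:core}
It is strongly NP-hard to decide whether a calibration game has a non-empty core.
\end{theorem}

\begin{proof}
Take an instance of Vertex Cover with $\nu$ vertices and bound $k\le\nu$. Adding a disjoint triangle and raising $k$ by $2$ does not change the answer, so we may assume that $k\ge\nu/2$. Apply Proposition \ref{prop:cover}, with the vertices as items and the edges as requirements. Then $A_e=2$ and $d_e=1$, so each of the rows $1,\dots,2R$ has exactly one flexible job. By (H1), it suffices to show that $Core(C)\ne\emptyset$ if and only if $C(N)=K$.

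If $C(N)=K$, the allocation $y_j=1/T$ is in the core, because $C(S)\ge|S|/T$ for every coalition $S$.

For the converse, choose sets $U_1$ and $U_2$ of $k$ vertices each whose union contains every vertex. Allot each vertex to exactly one of these sets that contains it. For $g=1,2$ and $u\in U_g$, let $\delta^g_{eu}=a_{eu}$ if $u$ is allotted to $U_g$, and $\delta^g_{eu}=0$ otherwise. Consider together the $2K$ calibrations of the plans $x(U_1,\delta^1)$ and $x(U_2,\delta^2)$. A \emph{slot} is one of these calibrations together with a period that it covers. We fill the slots with two copies of every job so that no calibration receives both copies of a job. We use statements (a)--(c) from the proof of Proposition \ref{prop:cover}.

By (b) and (c), each of the rows $1,\dots,2R$ has exactly twice as many slots as rigid jobs in every period, except in two periods that have one extra slot each. Put one copy of the flexible job of the row in each of these two periods. Every period of the row is covered by at least $2k+1\ge3$ calibrations, so we can use different calibrations for the two copies. Then fill the remaining slots with the rigid jobs. The two copies of a rigid job are in the same period, and hence in different calibrations.

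By (a), row $0$ has $2kT$ slots for $kT$ jobs. List these slots calibration by calibration, and fill them by going through the list of jobs twice. The two copies of a job are then $kT$ positions apart, whereas a calibration occupies at most $T$ consecutive positions. Row $2R+1$, with $2T$ slots for $T$ jobs, is treated in the same way.

We obtain $2K$ coalitions, each of cost $1$, and every agent belongs to exactly two of them. If $y\in Core(C)$, adding their constraints gives $2C(N)=2y(N)\le2K$. Since $C(N)\ge K$, we conclude that $C(N)=K$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that minimizing the number of calibrations for unit jobs on several machines is strongly NP-hard. The known polynomial algorithms need a constant number of machines, a constant length $T$, or a constant precision. Under standard assumptions, none of these parameters can be removed from the exponent of the running time.

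Although the original question concerns a given number of machines, it was simpler to let that number be chosen. Schedules without waste then have a one-line description, and the bound $m$ can be restored at the end. The same description covers waiting costs and the core.

Two questions remain. Theorem \ref{thm:wait} uses two different waiting costs, and we do not know whether the problem stays hard when they are all equal. Also, the core may be empty, and it would be useful to know the largest fraction of the cost that can always be recovered without any coalition paying more than it would alone.

\appendix
\section{}\label{sec:app}

This appendix contains the proofs of Lemmas \ref{lem:tight} and \ref{lem:tests}.

\begin{proof}[Proof of Lemma \ref{lem:tight}]
(i) Each calibration adds $T$ to the total capacity. For a plan that supports $\sigma$, we therefore have
\[
T\sum_t x_t=\sum_t c_t\ge\sum_t\ell_t=KT,
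\]
with equality if and only if $c_t=\ell_t$ for all $t$.

(ii) Suppose that a plan of cost $K$ supports $\sigma$. By (i), $\ell_t=x_{t-T+1}+\dots+x_t$ for all $t$. Summing over the periods $t,t-T,t-2T,\dots$ gives $X_t=\sum_{s\le t}x_s$, which is non-decreasing.

Conversely, suppose that $X_t$ is non-decreasing, and let $x_t=X_t-X_{t-1}\ge0$. Then $c_t=X_t-X_{t-T}=\ell_t$, so $x$ supports $\sigma$. Its total capacity is $KT$, so its cost is $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tests}]
Let $\Phi=|J|$ and $M=3T\Phi$. Wherever there is no test, put $\beta_{r,i}=-\Phi$, which adds a test that every schedule passes. Define
\[
B_{-1}(i)=0,\qquad B_r(i)=-\sum_{i'<i}\beta_{r,i'}\quad(0\le r<R),\qquad B_R(i)=-f_i .
\]
All these numbers are at most $T\Phi$ in absolute value. For $r=0,\dots,R$, add
\[
M+B_r(i)-B_{r-1}(i)\ge0
\]
rigid jobs in row $r$ and column $i$. For any schedule, setting $F_R=F_{R-1}$, we have
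\[
X_r(i)=(r+1)M+B_r(i)+F_r(i)\qquad(0\le r\le R).
\]
Moreover $X_r=0$ for $r<0$ and $X_r=X_R$ for $r>R$. Summing $X_R(i)$ over the columns gives $|N|=T(R+1)M$, a multiple of $T$. By Lemma \ref{lem:tight}, it remains to show that $X_t$ is non-decreasing exactly when the schedule of $J$ is a solution.

Within a row $0\le r<R$, we have $X_r(i+1)-X_r(i)=F_r(i+1)-F_r(i)-\beta_{r,i}$. This is non-negative exactly when the corresponding test is passed.

From the last period of row $r-1$ to the first period of row $r$, with $1\le r\le R$, the change in $X$ is at least
\[
M+B_r(0)-B_{r-1}(T-1)-F_{r-1}(T-1)\ge M-(2T+1)\Phi\ge0 .
\]
For $r=0$, the change is $X_0(0)\ge0$. These steps impose no condition.

From row $R$ onward, $X_t$ has period $T$, so it is non-decreasing exactly when it is constant. This means that $F_{R-1}(i)-f_i$ does not depend on $i$. These differences sum to zero, so the condition is that every total is met.
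\end{proof}

\end{document}
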